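\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

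\begin{document}

\title[Geometric currents with Coulomb interaction]{Geometric currents in insulators\\ with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lattice electrons in a slowly deformed band insulator which repel each other by the unscreened Coulomb law. At weak coupling we prove an adiabatic theorem whose error per unit cell is independent of the size of the crystal. The transported charge equals the King-Smith and Vanderbilt expression plus the change of a state function. For cyclic deformations, and in the Hall effect, it is therefore an integer. The error is stretched exponentially small in the coupling and the adiabatic parameter, as long as the duration of the process is at most a stretched exponential in the inverse coupling. We assume no gap for the interacting system and use no Lieb--Robinson bound for its dynamics.
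\end{abstract}

\maketitle

\section{Introduction}

The voltage across a compressed crystal, observed by the Curie brothers in 1880, is an electrostatic effect, and the long range of the Coulomb force has always complicated its theory. Martin \cite{Ma} argued that the piezoelectric response is a bulk property once the macroscopic electric field is held at zero. Under this condition Resta \cite{Re} and King-Smith and Vanderbilt \cite{KSV} described the change of polarization as an integrated current and identified it with a Berry phase. If $P(k,t)$ projects onto the filled Bloch bands at time $t\in[0,T]$, their formula for the charge transported per unit cell is
\begin{equation}\label{KSV}
\begin{gathered}
\Delta\mathbf P_{\rm KSV}=-\frac1{(2\pi)^d}\int_0^T\D t\int_{\T^d}\D k\;\Theta(k,t),\\
\Theta=-\I\tr\big(P[\partial_tP,\nabla_kP]\big).
\end{gathered}
\end{equation}
For a cyclic deformation this is a vector of integers, as Thouless had found \cite{Th}. Many-body versions were proposed in \cite{NT,OM}.

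Panati, Sparber and Teufel \cite{PST} derived \eqref{KSV} from the Schr\"odinger equation for independent electrons, to all orders in the adiabatic parameter. Disorder was included in \cite{ST}. For interacting particles the main advance was the adiabatic theorem of Bachmann, De Roeck and Fraas \cite{BDF}, whose error is uniform in the volume. It was applied to currents in \cite{MT} and extended to a gap in the bulk in \cite{HT}. Quantization of transport in gapped interacting systems was proved in \cite{HM,BBDF}; see \cite{Dr} for a recent result in infinite volume. For weak interactions, the persistence of the gap and of the Hall conductance is known \cite{GMP,Ha,DS,MMMTW}.

All these many-body results concern interactions of short range. The underlying locality estimates have been extended to super-polynomial decay \cite{BTW} and to sufficiently fast power laws \cite{TW}, but they need at least a summable interaction. The potential $1/|x|$ is not summable in any dimension. In three dimensions even the interaction between dipoles fails to be summable. It is not known whether a band insulator keeps its gap when a weak Coulomb repulsion is switched on. Rigorous work on the response of Coulomb crystals, such as \cite{CL}, has used mean-field models.

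In this paper we derive the polarization formula and its quantization from the many-body Schr\"odinger equation with the Coulomb interaction. To our knowledge this is the first adiabatic theorem for that interaction that is uniform in the volume.

\subsection{Description of the model}

Let $\Lambda=\Z^d/L\Z^d$, with $\ell^1$ distance $|x-y|$. Each cell carries $m$ orbitals, labelled by $\sigma$. We work on the fermionic Fock space over $\ell^2(\Lambda;\C^m)$ and write $\dG$ and $\Gamma$ for second quantization. The occupation numbers are $n_{x\sigma}$, and $n_x=\sum_\sigma n_{x\sigma}$. A matrix function $a(k)$ on $\T^d=\R^d/2\pi\Z^d$ defines a one-body operator, which multiplies the plane wave $\E^{\I k\cdot x}$, $k\in\Lambda^*=\frac{2\pi}L\Z^d/2\pi\Z^d$, by $a(k)$.

The Hamiltonian and the evolution are
\begin{equation}\label{model}
H(t)=\dG(h(t))+\lambda V,\qquad \I\e\,\partial_t\psi(t)=H(t)\psi(t).
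\end{equation}
The Bloch Hamiltonian $h(k,t)$ describes the deformation, $\e$ is the adiabatic parameter, and $\lambda\ge0$ is the coupling. The interaction is written as a long-range part and a summable part:
\begin{equation}\label{V}
\begin{gathered}
V=\frac12\sum_{x,y\in\Lambda}v(x-y)\rho_x\rho_y+W,\qquad
v(x)=\frac1{L^d}\sum_{k\in\Lambda^*\setminus\{0\}}\hat v(k)\E^{\I k\cdot x},\\
\rho_x=\sum_{y\in\Z^d}\sum_\sigma q_\sigma(y)\,n_{x+y,\sigma},\qquad
W=\sum_{x\in\Lambda}\sum_{y\in\Z^d}\sum_{\sigma,\sigma'}W_{\sigma\sigma'}(y)\,n_{x\sigma}n_{x+y,\sigma'}.
\end{gathered}
\end{equation}
The omission of $k=0$ accounts for the neutralizing ions and sets the macroscopic field to zero. Since $V$ is a function of the occupation numbers, the current per cell and the transported charge are
\begin{equation}\label{current}
\mathbf J(t)=\frac1{\e L^d}\big\langle\psi(t),\dG(\nabla_kh(t))\,\psi(t)\big\rangle,\qquad
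\Delta\mathbf P=\int_0^T\D t\;\mathbf J(t).
\end{equation}

\begin{remark}\label{ewald}
The form \eqref{V} contains the periodic Coulomb interaction between orbitals at arbitrary positions $x+\mathbf r_\sigma$, with any finite repulsion between orbitals at the same position. Choose even cutoffs $0\le\chi_0,\chi_1\in C_c^\infty(\{|k|<1\})$, with $\chi_0=1$ near $0$ and $\chi_1=1$ on the support of $\chi_0$. For $d=3$ take $\hat v=4\pi\chi_0/|k|^2$ and $\sum_yq_\sigma(y)\E^{\I k\cdot y}=\chi_1(k)\E^{-\I k\cdot\mathbf r_\sigma}$. The remaining symbol $4\pi(1-\chi_0)/|k|^2$ gives a rapidly decaying potential, which goes into $W$. For the potential $1/|x|$ in a plane, replace $4\pi/|k|^2$ by $2\pi/|k|$.
\end{remark}

\subsection{Synopsis}

Let $\mu=\max(\e,\lambda)$. We show in Theorem~\ref{main} that, for some $\beta>0$ and uniformly in large $L$,
\[
\Delta\mathbf P=\Delta\mathbf P_{\rm KSV}+\Pi(h(T))-\Pi(h(0))+O\big(\e^{-1}\E^{-\mu^{-\beta}/3}\big).
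\]
The correction $\Pi$ depends on the instantaneous Hamiltonian and not on its history. It cancels over a cycle.

The proof has three parts. First, $V-W$ is a sum of squares of electric field operators. For self-adjoint $F$ and anti-self-adjoint $Z$,
\begin{equation}\label{square}
F^2=(F-Z)^*(F-Z)+Z^2-[Z,F].
\end{equation}
We choose $Z$ so that $F-Z$ annihilates the Fermi sea. The first term on the right then contains the whole interaction between charges. It is non-negative and never has to be expanded. The other terms are dipolar, and summing them up to distance $\E^N$ costs only a factor $N$. This allows a super-adiabatic expansion to order $N\approx\mu^{-\beta}$.

Second, we control the dynamics by the energy above the super-adiabatic state. This energy dominates its own time derivative, including the contributions from all longer distances. Third, a gauge twist turns the energy estimate into a formula for the current.

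Several ingredients are borrowed. Super-adiabatic expansions go back to Nenciu \cite{Ne}, and their many-body form to \cite{BDF}. Optimal truncation of a many-body normal form is used in \cite{ADHH,YL}. The energy argument is inspired by the modulated energy method for Coulomb fluids \cite{Br,Se} and by the counting of excitations in \cite{Pi}. The twist is the one in the proof of Bloch's theorem on persistent currents \cite{Wa}. The new element is the use of \eqref{square} to combine them without locality of the dynamics.

Section~\ref{results} states the results and Section~\ref{prelim} develops the estimates we need. The super-adiabatic theorem is proved in Section~\ref{super} and the formula for the current in Section~\ref{proof}. Section~\ref{geometry} treats quantization.

\section{Main results}\label{results}

\begin{assumption}\label{assh}
The $m\times m$ matrix $h(k,t)$ is Hermitian for real $k$. It does not depend on $t$ for $t\le0$, nor for $t\ge T$. It is analytic in $k$ on a complex strip around $\T^d$, where
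\[
\|\partial_t^rh(k,t)\|\le C^{r+1}r!^\gamma\qquad(r\ge0)
\]
for some $\gamma>1$. For real $k$ it has no spectrum in $(-g,g)$, where $g>0$.
\end{assumption}

Let $P(k,t)$ be the projection onto the negative spectrum of $h(k,t)$, and let $\nu$ be its rank. Placing the Fermi level at zero is no restriction, because the particle number is conserved. Bands may cross, and the Bloch bundle may be non-trivial.

\begin{assumption}\label{assv}
The function $\hat v\ge0$ is even and smooth on $\T^d\setminus\{0\}$, with $|\partial^\alpha\hat v(k)|\le C_\alpha|k|^{-2-|\alpha|}$ for all multi-indices $\alpha$. The coefficients $q_\sigma$ and $W_{\sigma\sigma'}$ are real, and
\[
\sum_yq_\sigma(y)=1,\qquad\sum_y|y||q_\sigma(y)|<\infty,\qquad\sum_y|W_{\sigma\sigma'}(y)|<\infty.
\]
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{assh} and \ref{assv} hold. For every sufficiently small $\beta>0$ there are $\mu_0,C>0$ with the following property. Let
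\[
0<\e\le\mu\le\mu_0,\qquad0\le\lambda\le\mu,\qquad L\ge\exp(\mu^{-\beta}),
\]
and put $\mathsf r=C\e^{-1}\exp(-\mu^{-\beta}/3)$. Let $\psi(0)$ be any normalized ground state of $H(0)$ with $\nu L^d$ particles. Then there is a smooth function $\mathbf p(t)$, independent of $\psi(0)$, such that for $t\in[0,T]$
\begin{equation}\label{res1}
|\mathbf J(t)-\dot{\mathbf p}(t)|\le\mathsf r,\qquad
\Big|\dot{\mathbf p}(t)+\frac1{(2\pi)^d}\int_{\T^d}\D k\;\Theta(k,t)\Big|\le\sqrt\mu.
\end{equation}
The transported charge satisfies
\begin{equation}\label{res2}
\big|\Delta\mathbf P-\Delta\mathbf P_{\rm KSV}-\Pi(h(T))+\Pi(h(0))\big|\le\mathsf r.
\end{equation}
Here $\Pi(h)\in\R^d$, defined in \eqref{Pi}, depends only on the Bloch Hamiltonian $h$ and on $V,\lambda,L$ and $\lfloor\mu^{-\beta}\rfloor$. It vanishes for $\lambda=0$, and $|\Pi|\le\sqrt\mu$.
\end{theorem}

\begin{corollary}\label{quant}
If in addition $h(\cdot,T)=h(\cdot,0)$, then $\Delta\mathbf P$ is within $\mathsf r$ of a vector of integers. These are the Chern numbers of the bundle $\operatorname{Ran}P(k,t)$ in the $(k_\alpha,t)$ directions.
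\end{corollary}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Fix a small $\lambda>0$. Taking $\mu=\lambda$, the error is at most $C\exp(-\lambda^{-\beta}/6)$ throughout the range
\[
\exp(-\lambda^{-\beta}/6)\le\e\le\lambda,
\]
also in the limit $L\to\infty$. For $\lambda\le\e\le\mu_0$ take $\mu=\e$. The error is then smaller than any power of $\e$.
\item We do not obtain the limit $\e\to0$ at fixed $\lambda>0$, and we do not prove that $H(t)$ has a spectral gap uniformly in $L$. Both questions remain open. Our substitute for the gap is inequality \eqref{A1}, which holds up to a stretched exponentially small energy per cell. We make no attempt to optimize $\beta$.
\item The ground state of $H(0)$ need not be unique or translation invariant. The theorem also holds for Gibbs states at temperatures up to $g\mu^\beta/4$; see Remark~\ref{gibbs}.
\item Corollary~\ref{quant} includes the integer quantum Hall effect with Coulomb interaction; see Section~\ref{geometry}.
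\end{enumerate}

\section{Technical preliminaries}\label{prelim}

Put $N=\lfloor\mu^{-\beta}\rfloor$ and $D=N+1$. Constants $C$ depend only on the data in the two assumptions. The letter $M$ denotes a bound of the form $N^p$, where $p$ depends only on the same data and may change from line to line. Only finitely many such bounds occur. We may therefore take $\beta$, and then $\mu_0$, so small that $N$ is large and
\begin{equation}\label{M}
M\le\mu^{-1/8}\quad\text{for each of them.}
\end{equation}

\subsection{The Kato frame and the Coulomb kernel}

Following Kato \cite{Ka}, let $u(k,t)$ solve $\dot u=[\dot P,P]u$ with $u(k,0)=1$. It is unitary and carries $P(k,0)$ to $P(k,t)$. In this section and the next, $P$ stands for $P(\cdot,0)$, and $Q=1-P$. The operator $\tilde h=u^*hu$ commutes with $P$.

Let $\Omega$ be the Fermi sea of $P$, and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Set
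\[
\tilde H_0=\dG(\tilde h),\qquad E_0=\omega(\tilde H_0),\qquad\cN=\dG(Q-P)+\nu L^d.
\]
The operator $\cN$ counts particles and holes, and
\begin{equation}\label{free}
\tilde H_0-E_0\ge g\cN,\qquad\pm\partial_t(\tilde H_0-E_0)\le C\cN.
\end{equation}

The bounds in Assumption~\ref{assh} are preserved, on a narrower strip, by products, by Riesz projections and by solving linear differential equations in $t$. Hence each $a\in\{P,\tilde h,u,u^*,\dot u\}$, and its first three $k$-derivatives, has $m\times m$ blocks $a_{xy}$ with
\begin{equation}\label{decay}
\sum_y\E^{c|y|}\|\partial_t^ra_{0y}\|\le C^{r+1}r!^\gamma.
\end{equation}
Here $c>0$ and $C$ do not depend on $L$.

For a real function $f$ on $\Lambda$ write $n(f)=\sum_xf(x)n_x$ and $\rho(f)=\sum_xf(x)\rho_x$. On an edge $e=(x,\alpha)$, $1\le\alpha\le d$, put $\nabla f(e)=f(x+\mathbf e_\alpha)-f(x)$.

Fix an even cutoff $0\le\chi_0\le1$, supported in the unit ball and equal to $1$ near $0$. Split $\hat v$ into $\hat v^>(k)=\chi_0(\E^Nk)\hat v(k)$ and $\hat v^<=\hat v-\hat v^>$. The superscripts refer to distances above and below $\E^N$. For $\xi=(y,\lessgtr)$ let
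\[
\varphi_\xi(x)=L^{-d}\sum_{k\ne0}\hat v^\lessgtr(k)^{1/2}\,\E^{\I k\cdot(x-y)}.
\]
These functions are real and have sum zero, and
\begin{equation}\label{fields}
V=\frac12\sum_\xi\rho(\varphi_\xi)^2+W.
\end{equation}
The corresponding interactions between dipoles are
\[
K^\lessgtr(e,e')=\sum_{\xi=(y,\lessgtr)}\nabla\varphi_\xi(e)\,\nabla\varphi_\xi(e').
\]

\begin{lemma}\label{kernel}
The matrices $K^\lessgtr$ are non-negative and translation invariant, and have norm at most $C$ on $\ell^2$. For $L\ge\E^N$,
\[
\sum_{e'}|K^<(e,e')|\le CN,\qquad|K^>(e,e')|\le C\E^{-N}.
\]
\end{lemma}

\begin{proof}
The symbols are $\hat v^\lessgtr(k)(\E^{\I k_\alpha}-1)(\E^{-\I k_{\alpha'}}-1)$. Their derivatives of order $r$ are $O(|k|^{-r})$. In particular they are bounded. Split the symbol of $K^<$ smoothly into $O(N)$ dyadic shells. The shell $|k|\sim2^{-l}$ gives a kernel on $\Z^d$ bounded by $C2^{-ld}(1+2^{-l}|x|)^{-d-1}$. Its $\ell^1$ norm is at most $C$, also after periodization. The symbol of $K^>$ is supported on a fraction at most $C\E^{-dN}$ of $\Lambda^*$.
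\end{proof}

\subsection{Polynomials in one-body operators}

For a one-body operator $a$ and $0\le\kappa\le1/(2N)$ define
\[
\|a\|_\kappa=\sum_{x,y}\E^{\kappa|x-y|}\|a_{xy}\|,\qquad
|a|_\kappa=\w\sum_{x,y}\E^{\kappa|x-y|}\|\mathsf m_x\,a\,\mathsf m_y\|,
\]
where $\mathsf m_x$ is multiplication by $\E^{-|\cdot-x|/N}$. Expanding $a$ into blocks gives
\begin{equation}\label{equiv}
\w\|a\|_\kappa\le|a|_\kappa\le\w M_0\|a\|_\kappa,\qquad M_0=CN^{2d}.
\end{equation}
We fix the weight $\w=ND^2M_0$.

The second norm is useful because the projections almost contract it. Let $h_+=Q\tilde h+gP$ and $h_-=-P\tilde h+gQ$, so that $h_\pm\ge g$. By \eqref{decay} and the Schur test, conjugation by $\mathsf m_x^{\pm1}$ changes $P$, $Q$ and $h_\pm$ by at most $C/N$ in operator norm. Therefore
\begin{equation}\label{contr}
|QaP|_\kappa\le(1+C/N)|a|_\kappa,\qquad
|\E^{-rh_+}a\,\E^{-rh_-}|_\kappa\le\E^{-gr}|a|_\kappa\quad(r\ge0).
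\end{equation}

A \emph{polynomial} is an element of the tensor algebra over the one-body operators. The monomial $a_1\otimes\dots\otimes a_l$ has degree $l$ and represents $\dG(a_1)\cdots\dG(a_l)$. We use the same letter for a polynomial and the operator it represents. The norm $|X|_\kappa$ is the infimum of $\sum|a_1|_\kappa\cdots|a_l|_\kappa$ over all ways of writing $X$ as a sum of monomials; a scalar counts with its modulus.

This norm is submultiplicative and dominates the operator norm. It is invariant under adjoints and under the translations $\tau_x$. It attaches no weight to the distance between different factors of a monomial. We put
\[
\Sigma X=\sum_{x\in\Lambda}\tau_xX,\qquad\ad_XY=\sum_{x\in\Lambda}[\tau_xX,Y].
\]
Commutators of polynomials are expanded by the Leibniz rule and $[\dG(a),\dG(b)]=\dG([a,b])$. Thus $\deg[X,Y]\le\deg X+\deg Y-1$.

For a $d$-tuple $j$ of polynomials, write $j_e=\tau_xj_\alpha$ if $e=(x,\alpha)$, and
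\[
j(\nabla f)=\sum_e\nabla f(e)\,j_e.
\]
Adding scalars to $j$ does not change $j(\nabla f)$. By Lemma~\ref{kernel}, every vector $\chi$ satisfies
\begin{equation}\label{l2}
\sum_\xi\|j(\nabla\varphi_\xi)\chi\|^2\le C\sum_e\|j_e\chi\|^2.
\end{equation}

Choose shortest paths between pairs of sites in a translation invariant way. Then $f(y)-f(x)=\sum_e\iota_{xy}(e)\nabla f(e)$, with $\sum_e|\iota_{xy}(e)|=|x-y|$. Define $a^e_{xy}=\iota_{xy}(e)a_{xy}$, and extend $a\mapsto a^e$ to polynomials by the Leibniz rule. Since $[a,f]=\sum_e\nabla f(e)a^e$, we have
\begin{equation}\label{flow}
[X,n(f)]=\sum_e\nabla f(e)X^e,\qquad[\Sigma X,n(f)]=(\mathcal JX)(\nabla f),
\end{equation}
where $(\mathcal JX)_\alpha=\sum_y\tau_{-y}X^{(y,\alpha)}$.

\begin{lemma}\label{comm}
For $0<\delta\le\kappa$,
\begin{align*}
\sum_x|[\tau_xX,Y]|_\kappa&\le D^{-2}\deg X\,\deg Y\;|X|_\kappa|Y|_\kappa,\\
\sum_e|X^e|_{\kappa-\delta}&\le M_0\delta^{-1}\deg X\;|X|_\kappa.
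\end{align*}
If $S$ and $Y$ have degree at most $D$, then
\begin{equation}\label{series}
\deg\ad_S^lY\le(l+1)D,\qquad|\ad_S^lY|_\kappa\le l!\,|S|_\kappa^l\,|Y|_\kappa.
\end{equation}
\end{lemma}

\begin{proof}
For one-body operators,
\[
\sum_x\|[\tau_xa,b]\|_\kappa\le2\|a\|_\kappa\|b\|_\kappa,\qquad
\sum_e\|a^e\|_{\kappa-\delta}\le\delta^{-1}\|a\|_\kappa.
\]
Apply \eqref{equiv}, use $2M_0/\w\le D^{-2}$, and sum over the factors involved. For \eqref{series}, the $l$th commutator acts on a polynomial of degree at most $lD$, so it costs at most $l|S|_\kappa$.
\end{proof}

For $|S|_\kappa\le\frac12$ the series for
\begin{equation}\label{EF}
\mathcal EY=\E^{-\I\ad_S}Y,\qquad\mathcal FY=\int_0^1\D r\;\E^{-\I r\ad_S}Y
\end{equation}
therefore converge geometrically. Any further operation whose cost is polynomial in the degree can be applied to them term by term. So can a fixed number of derivatives in a parameter.

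\subsection{Action on the Fermi sea}

A \emph{creation polynomial} is a sum of monomials of positive degree whose factors all satisfy $a=QaP$. Its adjoint annihilates $\Omega$. Let $\cL(t)$ be the derivation of polynomials given by $a\mapsto[\tilde h(t),a]$. It represents the commutator with $\tilde H_0$. By \eqref{decay} and \eqref{equiv},
\begin{equation}\label{Lbound}
|(\partial_t^r\cL)X|_\kappa\le C^{r+1}r!^\gamma M_0\deg X\;|X|_\kappa.
\end{equation}

\begin{lemma}\label{create}
On polynomials of degree at most $D$ the following hold.
\begin{enumerate}
\item[(a)] There is a linear map $X\mapsto X^+$ into the creation polynomials, independent of $t$ and not raising the degree, such that
\[
X\Omega=(\omega(X)+X^+)\Omega,\qquad|X^+|_\kappa\le C|X|_\kappa.
\]
\item[(b)] $\cL$ is invertible on creation polynomials, and $|\cL^{-1}X|_\kappa\le C|X|_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
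(a) If $b=QbP$ and $b'=Qb'P$, then $bb'=0$. So $\dG(b)$ and $\dG(b')$ commute, and $[[a,b],b']=-bab'-b'ab$ is again of creation type. Let $Y=\dG(b_1)\cdots\dG(b_l)$ be a creation monomial, and let subscripts indicate omitted factors. Then
\[
\dG(a)Y=Y\dG(a)+\sum_iY_i\,\dG([a,b_i])+\sum_{i<i'}Y_{ii'}\,\dG([[a,b_i],b_{i'}]).
\]
On $\Omega$, each rightmost factor $\dG(c)$ may be replaced by $\tr(Pc)+\dG(QcP)$.

The term $Y\dG(QaP)$ has norm at most $(1+C/N)|a|_\kappa\prod|b_i|_\kappa$, by \eqref{contr}. There are at most $CD^2$ other terms. Each contains a trace or a product of one-body operators, and \eqref{equiv} gives
\[
|\tr(Pc)|\le m\w^{-1}|c|_\kappa,\qquad|cc'|_\kappa\le M_0\w^{-1}|c|_\kappa|c'|_\kappa.
\]
Together these terms have norm at most $(C/N)|a|_\kappa\prod|b_i|_\kappa$. Apply the factors of a monomial in $X$ one after another, starting from the right. The total loss is $(1+C/N)^D\le C$. The part of positive degree in the result defines $X^+$.

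(b) On creation factors $[\tilde h,b]=h_+b+bh_-$. The inverse is obtained by replacing every factor $b$ with $\E^{-rh_+}QbP\,\E^{-rh_-}$ and integrating over $r>0$. The bound follows from \eqref{contr}.
\end{proof}

\begin{lemma}\label{relative}
Let $\deg X\le D$, and let $\chi$ be a unit vector.
\begin{enumerate}
\item[(a)] $|\langle\chi,\Sigma X\chi\rangle-\omega(\Sigma X)|\le|X|_0\,(L^d\langle\chi,\cN\chi\rangle)^{1/2}$.
\item[(b)] If $X\Omega=0$, then $\sum_x\|\tau_xX\chi\|^2\le|X|_0^2\,\langle\chi,\cN\chi\rangle$.
\item[(c)] If $\Sigma X$ is self-adjoint and annihilates $\Omega$, then $\pm\Sigma X\le|X|_0\,\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $c(Q\delta_{x\sigma})$ and $c^*(P\delta_{x\sigma})$ \emph{annihilators}, where $c,c^*$ are the fermion fields. Every annihilator $A$ satisfies $\|A\|\le1$, $A\Omega=0$ and $\sum_x\tau_x(A^*A)\le\cN$.

Expand $X$ by Wick's theorem into normally ordered words in annihilators and their adjoints. A product of $l$ operators $c^*_{x\sigma}c_{y\sigma'}$ has at most $(l+1)^l$ contraction patterns. Each pattern gives at most $4^l$ words, with coefficients of modulus at most one. Since $\w\ge4m^2(D+1)$, the moduli of all coefficients in the expansion of $X$ sum to at most $|X|_0$.

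Every non-scalar word ends with an annihilator or begins with the adjoint of one. This gives (a) by the Cauchy--Schwarz inequality. A polynomial in adjoints of annihilators vanishes if it annihilates $\Omega$. So in (b) we may discard all words without an annihilator, and the rest end with one. In (c) we may also discard the words without an adjoint. The remaining words have the form $A^*\cdots A'$, and
\[
\sum_x\|\tau_xA\chi\|\,\|\tau_xA'\chi\|\le\langle\chi,\cN\chi\rangle.\qedhere
\]
\end{proof}

\section{The super-adiabatic theorem}\label{super}

We look for a unitary of the form
\begin{equation}\label{U}
U(t)=\Gamma(u(t))\,\E^{\I\Sigma S(t)},\qquad S=s+s^*,
\end{equation}
where $s$ is a creation polynomial. The vector $\chi=U^*\psi$ evolves with the Hamiltonian
\[
H^U=U^*HU-\I\e\,U^*\dot U.
\]

\begin{proposition}\label{adia}
Under the hypotheses of Theorem~\ref{main} there are a creation polynomial $s(t)$ of degree at most $D$, a real function $E(t)$ and an operator $\cC(t)\ge0$ with the following properties. Write $\cH=H^U-E$.
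\begin{enumerate}
\item[\textbf{(A)}] \textbf{Effective gap:} For all $t$,
\begin{gather}
\cH\ge\tfrac g2\,\cN+\lambda\cC-\E^{-N}L^d,\qquad\omega(\cH)\le\E^{-N}L^d,\label{A1}\\
\pm\partial_t\cH\le C\big(\cN+\lambda\cC+\E^{-N}L^d\big).\label{A2}
\end{gather}
\item[\textbf{(B)}] \textbf{Adiabatic decoupling:} For $t\in[0,T]$,
\begin{equation}\label{B}
\langle\chi,\cH\chi\rangle\le C\E^{-N}L^d,\qquad\langle\chi,\cN\chi\rangle\le C\E^{-N}L^d.
\end{equation}
\item[\textbf{(C)}] \textbf{End points:} For $t=0$ and $t=T$, the operator $S'=\Gamma(u)(\Sigma S)\Gamma(u)^*$ depends only on $h(\cdot,t)$ and on $V,\lambda,N,L$. It vanishes if $\lambda=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Norms.} We multiply $\e$ and $\lambda$ by a real parameter $\zeta$, which is set to $1$ at the end. For a series $X=\sum_l\zeta^lX_l(t)$ write $X_{\le N}$ and $X_{>N}$ for the sums over $l\le N$ and $l>N$. Let
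\[
\delta=\frac1{8N(N+2)},\qquad\kappa_i=\frac1{2N}-2i\delta,\qquad\eta=N^{-2d-\gamma-1},
\]
and for $0\le i\le N+1$ define
\begin{equation}\label{triple}
\tn X_i=\sup_t\sum_l\mu^{-l/2}\sum_{r=0}^{N+2-i}\frac{\eta^r}{r!}\,|\partial_t^rX_l(t)|_{\kappa_i}.
\end{equation}
All $\kappa_i$ are at least $1/(4N)$. By the Leibniz rule, the estimates for products, commutators and $X^+$ hold for these norms as well. Passing from $i$ to $i+1$ pays, at a cost $M$, for one time derivative and for two applications of $X\mapsto X^e$.

On polynomials of degree at most $D$, \eqref{Lbound} gives $\tn{\cL X}_i\le M\tn X_i$. For creation polynomials of such degree we also have
\begin{equation}\label{Linv}
\tn{\cL^{-1}X}_i\le C\tn X_i.
\end{equation}
To see this, differentiate $\cL Y=X$ repeatedly and apply Lemma~\ref{create}(b). The terms in which $\cL$ is differentiated contribute at most
\[
CDM_0\sum_{r\ge1}\big(C\eta N^{\gamma-1}\big)^r\,\tn Y_i\le\frac CN\tn Y_i,
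\]
and can be absorbed.

\smallskip
\emph{Step 2: Completing the square.} There are polynomials $A_0$, $W_0$, $j_0$ and $p$ such that
\begin{gather*}
\Sigma A_0=-\dG(\I u^*\dot u),\qquad\Sigma W_0=\Gamma(u)^*W\Gamma(u),\\
\Gamma(u)^*\rho(f)\Gamma(u)=n(f)+j_0(\nabla f),\\
n(f)\Omega=p(\nabla f)\Omega\quad\text{whenever }\textstyle\sum_xf(x)=0.
\end{gather*}
The first two are immediate. For $j_0$, note that $\rho(f)-n(f)$ involves only differences of $f$, which we write as sums of gradients along paths. In addition $u^*fu=f-\sum_e\nabla f(e)\,u^*u^e$. For $p$ we use $QfP=-\sum_e\nabla f(e)\,QP^eP$. Thus $p$ is a tuple of creation polynomials and does not depend on $t$. The degree of $W_0$ is two, and the others have degree one. By \eqref{decay} and Assumption~\ref{assv}, all have norm at most $M$ in \eqref{triple}.

Let $s=\sum_{l=1}^N\zeta^ls_l$ be a creation polynomial with $\deg s_l\le l+1$ and $\tn s_i\le\frac14$. By \eqref{flow} and \eqref{EF},
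\begin{equation}\label{j}
F_\xi:=U^*\rho(\varphi_\xi)U=n(\varphi_\xi)+j(\nabla\varphi_\xi),\qquad
j=\mathcal Ej_0-\I\,\mathcal F\mathcal JS.
\end{equation}
The coefficient $j_l$ has degree at most $l+1$. Define
\[
z^+=p+(j_{\le N})^+,\qquad z=z^+-(z^+)^*,\qquad Z_\xi=z(\nabla\varphi_\xi),\qquad B_\xi=F_\xi-Z_\xi.
\]
Then $F_\xi$ is self-adjoint, $Z_\xi$ is anti-self-adjoint, and
\begin{equation}\label{BOmega}
B_\xi\Omega=j_{>N}(\nabla\varphi_\xi)\,\Omega.
\end{equation}
Identity \eqref{square} gives
\[
\frac12\sum_\xi F_\xi^2=\cC+\cR^<+\cR^>,\qquad\cC=\frac12\sum_\xi B_\xi^*B_\xi,
\]
where, by \eqref{flow},
\begin{equation}\label{R}
\cR^\lessgtr=\frac12\sum_{e,e'}K^\lessgtr(e,e')\Big(z_ez_{e'}-(z_e)^{e'}-[z_e,j_{e'}]\Big).
\end{equation}
Fixing the base point of $e$ at the origin writes $\cR^<$ as $\Sigma X^<$. For the first term in \eqref{R} we use the bound on the row sums of $K^<$. For the other two we use $\sup|K^<|\le C$ and Lemma~\ref{comm}. It follows that
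\begin{equation}\label{jz}
\tn j_{i+1}+\tn z_{i+1}+\tn{X^<}_{i+1}\le M.
\end{equation}

Collecting all terms, we obtain the exact identity
\begin{equation}\label{HU}
H^U=\tilde H_0+\Sigma X+\zeta\lambda\,(\cC+\cR^>),
\end{equation}
where
\[
X=\mathcal F\big(\I\cL S+\zeta\e\dot S\big)+\zeta\,\mathcal E(\e A_0+\lambda W_0)+\zeta\lambda X^<.
\]
The operator $\Sigma X$ is self-adjoint for real $\zeta$, hence so is each of its coefficients. Also $X_0=0$ and $\deg X_l\le l+1$.

\smallskip
\emph{Step 3: Construction of $s$.} Put $Y=X-\I\cL S$. The coefficient $Y_l$ involves only $s_1,\dots,s_{l-1}$. The term $(\mathcal F-1)\I\cL S$ is at least quadratic in $S$, and all other terms of $Y$ carry a factor $\zeta\e$ or $\zeta\lambda$. Hence
\begin{equation}\label{Y}
\tn Y_{i+1}\le M\big(\tn s_i^2+\sqrt\mu\big).
\end{equation}
Consider the map
\[
s\longmapsto\I\,\cL^{-1}(Y_{\le N})^+.
\]
It preserves the conditions on the degrees. By Lemma~\ref{create}(a) and \eqref{Linv}, its image obeys \eqref{Y} with a larger $M$. For this $M$, \eqref{M} gives $4M^2\sqrt\mu\le1$. So the map sends $\{\tn s_i\le2M\sqrt\mu\}$ into $\{\tn s_{i+1}\le2M\sqrt\mu\}$.

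Start at $s=0$ and iterate $N$ times. Each iteration fixes one more coefficient, so the result is a fixed point. With a new $M$ it satisfies
\begin{equation}\label{sbound}
\tn s_N+\tn X_{N+1}\le M\sqrt\mu.
\end{equation}
Since $\cL s^*$ annihilates $\Omega$, the fixed point equation $\I\cL s=-(Y_{\le N})^+$ implies
\begin{equation}\label{diag}
X_l\,\Omega\in\C\,\Omega\qquad(1\le l\le N).
\end{equation}

Now set $\zeta=1$. The weights $\mu^{-l/2}$ in \eqref{triple} give, for $r=0,1$,
\begin{equation}\label{small}
|\partial_t^rX_{\le N}|_0\le M\mu,\qquad
|\partial_t^rX_{>N}|_0+|\partial_t^rj_{>N}|_0\le M\mu^{N/2}.
\end{equation}
We define $E=E_0+\omega(\Sigma X_{\le N})$.

\smallskip
\emph{Step 4: Proof of (A).} We bound the terms of \eqref{HU} and their time derivatives. The term $\tilde H_0-E_0$ is covered by \eqref{free}. By \eqref{diag}, \eqref{small} and Lemma~\ref{relative}(c),
\[
\pm\partial_t^r\big(\Sigma X_{\le N}-\omega(\Sigma X_{\le N})\big)\le M\mu\,\cN\qquad(r=0,1).
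\]
The operator $\Sigma X_{>N}$ and its derivative have norm at most $M\mu^{N/2}L^d$.

Next consider $\cR^>$. By Lemmas~\ref{kernel} and~\ref{comm}, the last two terms in \eqref{R} and their derivatives contribute at most $M\E^{-N}L^d$ in norm. For the first term write $Z_\xi=Z^+_\xi-Z^-_\xi$, where $Z_\xi^+=z^+(\nabla\varphi_\xi)$ and $Z^-_\xi=(Z^+_\xi)^*$. In the next display the sums run over $\xi=(y,>)$, and $\phi$ is any unit vector:
\begin{align*}
\sum\|Z_\xi^-\phi\|^2&\le M\langle\phi,\cN\phi\rangle,\\
\sum\|Z_\xi^+\phi\|^2&=\sum\|Z_\xi^-\phi\|^2+\sum\langle\phi,[Z_\xi^-,Z_\xi^+]\phi\rangle
\le M\langle\phi,\cN\phi\rangle+M\E^{-N}L^d.
\end{align*}
The first line follows from \eqref{l2} and Lemma~\ref{relative}(b). In the second, the sum of commutators is bounded using $|K^>|\le C\E^{-N}$ and Lemma~\ref{comm}. The same estimates hold for $\dot Z^\pm_\xi$. Therefore
\[
\pm\partial_t^r\cR^>\le M\big(\cN+\E^{-N}L^d\big)\qquad(r=0,1).
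\]

It remains to treat $\cC\ge0$. By \eqref{BOmega}, \eqref{l2} and \eqref{small}, $\omega(\cC)\le M\mu^NL^d$. The unbounded part $n(\varphi_\xi)$ of $B_\xi$ does not depend on time, so
\[
\dot B_\xi=y(\nabla\varphi_\xi)+(\partial_tj_{>N})(\nabla\varphi_\xi),\qquad
y=\partial_t\big(j_{\le N}-\omega(j_{\le N})-z\big).
\]
Here $y\Omega=-\dot p\,\Omega=0$. Thus \eqref{l2} and Lemma~\ref{relative}(b) give
\[
\pm\dot\cC\le\cC+\frac12\sum_\xi\dot B_\xi^*\dot B_\xi\le\cC+M\big(\cN+\mu^NL^d\big).
\]
Since $\lambda M\le\mu M\le\mu^{7/8}$, these estimates prove \eqref{A1} and \eqref{A2} for small $\mu_0$. The constant in \eqref{A2} does not depend on $N$.

\smallskip
\emph{Step 5: Proof of (B).} The polynomial $s(t)$ is built from the data and their derivatives at time $t$. So $U$ is constant for $t\le0$ and for $t\ge T$, and $\cH(0)=U^*H(0)U-E(0)$. The vector $U(0)\Omega$ has $\nu L^d$ particles. The variational principle then gives
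\[
\langle\chi(0),\cH(0)\chi(0)\rangle\le\omega(\cH(0))\le\E^{-N}L^d.
\]
Let $f(t)=\langle\chi,\cH\chi\rangle+2\E^{-N}L^d$. Up to a scalar, $\cH$ generates the evolution of $\chi$. Hence no term of order $1/\e$ appears in $\dot f$, and (A) yields
\[
\dot f=\langle\chi,\dot\cH\chi\rangle\le Cf.
\]
Gronwall's lemma and \eqref{A1} prove \eqref{B}.

\smallskip
\emph{Step 6: Proof of (C).} At $t=0$ and $t=T$ all terms containing $\e$ vanish. Restore $\zeta$, and let $V^<$ be $V$ with $\hat v^<$ in place of $\hat v$. Let $\Omega_h=\Gamma(u)\Omega$, which is the Fermi sea of $h=h(\cdot,t)$. By \eqref{BOmega} and \eqref{diag},
\begin{equation}\label{static}
\E^{-\I S'}\big(\dG(h)+\zeta\lambda V^<\big)\E^{\I S'}\,\Omega_h\in\C\,\Omega_h\pmod{\zeta^{N+1}}.
\end{equation}
Here $S'=\sum_{l=1}^N\zeta^l(s_l'+s_l'^{\,*})$, and each $s'_l$ is a polynomial without constant term in the operators creating particles and holes over $\Omega_h$.

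At order $l$, \eqref{static} expresses $(\dG(h)-E_0)s_l'\Omega_h$ in terms of $s'_1,\dots,s'_{l-1}$. This determines the vector $s_l'\Omega_h\perp\Omega_h$, and hence the operator $s_l'$. The recursion contains only $h,V,\lambda,N,L$. Its solution is zero if $\lambda=0$.
\end{proof}

\begin{remark}\label{gibbs}
The initial state enters only through the bound $\langle\cH(0)\rangle\le C\E^{-N}L^d$, and all arguments apply to mixed states. The bound holds for the canonical Gibbs state with $\nu L^d$ particles at any temperature up to $g/(4N)$. Indeed, the entropy of any state is at most
\[
N\langle\cN\rangle+\log\operatorname{Tr}\E^{-N\cN}\le N\langle\cN\rangle+m\E^{-N}L^d.
\]
The Gibbs variational principle, with trial state $U(0)\Omega$, gives
\[
\langle\cH\rangle\le\tfrac g4\langle\cN\rangle+C\E^{-N}L^d.
\]
The first term on the right is absorbed by \eqref{A1}.
\end{remark}

\section{Proof of the main result}\label{proof}

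Fix a direction $\alpha$. We prove Theorem~\ref{main} for the $\alpha$th component.

\subsection{Twisted frames}

For real $\theta$, let $u_\theta$ and $h_\theta$ be the symbols shifted by $\theta\mathbf e_\alpha$. Let $s_\theta$ be obtained from $s$ by replacing the blocks $a_{xy}$ of every factor with $\E^{-\I\theta(x-y)_\alpha}a_{xy}$, where $x-y$ is a fixed shortest representative in $\Z^d$. Put
\[
S_\theta=s_\theta+s_\theta^*,\qquad U_\theta=\Gamma(u_\theta)\E^{\I\Sigma S_\theta},\qquad H_\theta=\dG(h_\theta)+\lambda V.
\]
If $\theta\in\frac{2\pi}L\Z$, the unitary $G_\theta=\Gamma(\E^{\I\theta x_\alpha})$ is well defined and commutes with $V$. For such $\theta$,
\begin{equation}\label{gauge}
U_\theta=G_\theta^*UG_\theta,\qquad H_\theta=G_\theta^*HG_\theta.
\end{equation}

We only need $|\theta|\le8\E^{-N/2}$. Lower $\kappa$ to $1/(8N)$. By \eqref{equiv}, the twist then increases the norm of each factor by a factor at most $1+M|\theta|$, and each of the first two $\theta$-derivatives costs at most $M$. So $S_\theta$ and these derivatives obey \eqref{sbound}, with this $\kappa$ and with up to two time derivatives.

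Define
\[
A_\theta=\I\,\dot U_\theta U_\theta^*,\qquad\cP_\theta=\I\,U_\theta^*\partial_\theta U_\theta.
\]
Direct differentiation gives
\begin{equation}\label{flat}
\partial_\theta A_\theta=U_\theta\dot\cP_\theta U_\theta^*,\qquad
\partial_\theta^2A_\theta=U_\theta\big(\partial_\theta\dot\cP_\theta-\I[\cP_\theta,\dot\cP_\theta]\big)U_\theta^*.
\end{equation}
Let $D_\theta$ be a polynomial of degree one with $\Sigma D_\theta=\dG(\I u_\theta^*\partial_\theta u_\theta)$, of norm at most $M$ together with the derivatives needed here. Then
\begin{equation}\label{Pseries}
\cP_\theta=\Sigma\big(\mathcal ED_\theta-\mathcal F\partial_\theta S_\theta\big),
\end{equation}
where $\mathcal E$ and $\mathcal F$ are formed with $S_\theta$. Lemma~\ref{comm} and \eqref{flat} show that
\begin{equation}\label{second}
\|\partial_\theta^2(H_\theta-\e A_\theta)\|\le ML^d.
\end{equation}
The interaction does not contribute here, because it is independent of $\theta$.

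\subsection{The current}

We have $H-\e A_{\theta=0}=UH^UU^*$. By \eqref{gauge} and \eqref{A1},
\[
H_\theta-\e A_\theta\ge E-\E^{-N}L^d\qquad\text{for }\theta\in\tfrac{2\pi}L\Z.
\]
By \eqref{B}, the expectation of this operator in $\psi(t)$ at $\theta=0$ is at most $E+C\E^{-N}L^d$. Taylor's formula and \eqref{second} therefore give
\[
\theta\,\big\langle\psi,\partial_\theta(H_\theta-\e A_\theta)|_{\theta=0}\,\psi\big\rangle\ge-(C\E^{-N}+M\theta^2)L^d.
\]
Since $L\ge\E^N$, we can choose $\theta\in\frac{2\pi}L\Z$ of either sign with $\E^{-N/2}\le|\theta|\le8\E^{-N/2}$. With \eqref{current} and \eqref{flat} we conclude that
\begin{equation}\label{J1}
\big|\mathbf J_\alpha-L^{-d}\langle\chi,\dot\cP_0\chi\rangle\big|\le\e^{-1}M\E^{-N/2}.
\end{equation}

Expand \eqref{Pseries} in $\zeta$. The terms of $\dot\cP_0$ up to order $N$ have degree at most $D$, so Lemma~\ref{relative}(a) and \eqref{B} apply to them. The other terms have norm at most $M\mu^{N/2}L^d$. Hence
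\begin{equation}\label{J2}
\big|\mathbf J_\alpha-\dot{\mathbf p}_\alpha\big|\le\e^{-1}M\E^{-N/2},\qquad\mathbf p_\alpha:=L^{-d}\omega(\cP_0).
\end{equation}
This is the first estimate in \eqref{res1}.

Let $\mathbf p^0_\alpha=L^{-d}\omega(\Sigma D_0)$ be the contribution of independent electrons. For one-body operators, \eqref{flat} reads $u\,\partial_t(\I u^*\partial_\alpha u)\,u^*=\partial_\alpha(\I[\dot P,P])$, where $P=P(k,t)$ again. Therefore
\begin{equation}\label{p0}
\begin{aligned}
\dot{\mathbf p}^0_\alpha&=\frac\I{L^d}\sum_{k\in\Lambda^*}\tr\big(P[\dot P,\partial_\alpha P]\big)\\
&=-\frac1{(2\pi)^d}\int_{\T^d}\D k\;\Theta_\alpha(k,t)+O(L^{-1}).
\end{aligned}
\end{equation}
By \eqref{Pseries} and \eqref{sbound}, both $\mathbf p-\mathbf p^0$ and its time derivative are at most $M\mu$. This proves the second estimate in \eqref{res1}.

\subsection{The transported charge}

It remains to identify $\mathbf p-\mathbf p^0$ at $t=0$ and $t=T$. Put
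\[
S'_\theta=\Gamma(u_\theta)(\Sigma S_\theta)\Gamma(u_\theta)^*,\qquad\text{so that}\quad U_\theta=\E^{\I S'_\theta}\Gamma(u_\theta).
\]
With $S'=S'_{\theta=0}$ and $\Omega_h$ as in Step 6,
\[
\mathbf p_\alpha-\mathbf p^0_\alpha=-L^{-d}\int_0^1\D r\,\big\langle\E^{\I rS'}\Omega_h,\;\partial_\theta S'_\theta|_{\theta=0}\;\E^{\I rS'}\Omega_h\big\rangle.
\]
We have
\[
\partial_\theta S'_\theta=\Gamma(u_\theta)\big(\Sigma\partial_\theta S_\theta-\I[\Sigma D_\theta,\Sigma S_\theta]\big)\Gamma(u_\theta)^*.
\]
Differentiating once more and using Lemma~\ref{comm} gives $\|\partial_\theta^2S'_\theta\|\le ML^d$. We may thus replace the derivative by the difference quotient at $\theta_1=2\pi/L$. This yields $|\mathbf p_\alpha-\mathbf p^0_\alpha-\Pi_\alpha(h)|\le M/L$, where
\begin{equation}\label{Pi}
\Pi_\alpha(h)=-\frac1{\theta_1L^d}\int_0^1\D r\,\big\langle\E^{\I rS'}\Omega_h,\,(G_{\theta_1}^*S'G_{\theta_1}-S')\,\E^{\I rS'}\Omega_h\big\rangle.
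\end{equation}
By Proposition~\ref{adia}(C), $\Pi(h)$ depends only on the quantities listed in the theorem and vanishes for $\lambda=0$. Moreover $|\Pi|\le M\mu+M/L\le\sqrt\mu$.

Integrating \eqref{J2} and \eqref{p0} over $[0,T]$ proves \eqref{res2}, since $M\E^{-N/2}\le C\exp(-\mu^{-\beta}/3)$. \hfill$\Box$

\section{Geometric interpretation and quantization}\label{geometry}

\subsection{Cyclic deformations}

If $h(\cdot,T)=h(\cdot,0)$, the two values of $\Pi$ in \eqref{res2} are equal. The spaces $\operatorname{Ran}P(k,t)$ form a vector bundle over $\T^d\times\R/T\Z$, and $\Theta$ consists of the mixed components of its curvature. For fixed values of the other momenta,
\[
c_\alpha=-\frac1{2\pi}\int_0^T\D t\int_0^{2\pi}\D k_\alpha\;\Theta_\alpha(k,t)
\]
is a first Chern number. It is an integer and depends continuously on those momenta, so it is constant. Hence $\Delta\mathbf P_{\rm KSV}=(c_1,\dots,c_d)$, which proves Corollary~\ref{quant}.

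The same reasoning applies to two deformations with the same end points. Their values of $\Delta\mathbf P_{\rm KSV}$ differ by an element of $\Z^d$, and the terms $\Pi$ agree. Within the accuracy of Theorem~\ref{main}, the polarization of the Coulomb system is therefore a state function modulo $\Z^d$. The interaction shifts its value by $\Pi$ and leaves its quantum unchanged.

\subsection{The Hall effect}

Let $d=2$, and let $h_0(k)$ be an analytic gapped Bloch Hamiltonian with Fermi projection $P_0$. This includes a magnetic field with rational flux, after enlarging the cell. A uniform electric field in the first direction is described by
\[
h(k,t)=h_0(k+\phi(t)\mathbf e_1),
\]
where $\phi$ is a Gevrey function equal to $0$ for $t\le0$ and to $2\pi$ for $t\ge T$. This deformation is cyclic. Corollary~\ref{quant} gives
\[
\Big|\Delta\mathbf P_2-\frac\I{2\pi}\int_{\T^2}\D k\;\tr\big(P_0[\partial_1P_0,\partial_2P_0]\big)\Big|\le\mathsf r.
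\]
So the Hall charge transported per flux quantum is the Chern number of the filled bands, up to $\mathsf r$. By Remark~\ref{ewald}, this holds for electrons in a plane that interact through the unscreened potential $\lambda/|x-y|$.

\end{document}
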